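\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{LockstepHash:\\ Deterministic Minimal Perfect Hashing in Near-Optimal Space\\ with Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal perfect hash function (MPHF) numbers $n$ given keys from $0$ to $n-1$ and needs about $n\log_2 e$ bits. The known efficient ways of approaching this bound are randomized. Those with constant query time leave an overhead of $n^{1-o(1)}$ bits. Consensus, the recent technique that makes the overhead polynomially smaller, assumes ideal hash functions and has logarithmic query time in that regime.

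In this paper, we show that neither randomness nor slow queries are needed. For a constant $c>0$ and every $\eps\in[n^{-c},1]$, we construct an MPHF for keys of $\Oh(\log n)$ bits that occupies $n\log_2e+\Oh(\eps n)$ bits and answers queries in constant time, independent of $\eps$. The construction is \emph{deterministic} and takes time $n(\log n/\eps)^{\Oh(1)}$. In particular, time $n^{1+\delta}$ gives overhead $n^{1-\Omega(\delta)}$. All bounds hold in the worst case, and the space includes every hash function and table.

Our construction, LockstepHash, solves many small instances simultaneously and encodes their seeds together. Its core is a deterministic polar coding theorem for arbitrary product distributions. The internal wires of the code take the place of other bits of the data structure, so a seed can be read without decoding.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ keys from a universe of size $u$. A minimal perfect hash function (MPHF) for $S$ is a data structure that maps $S$ bijectively to $[n]=\{0,\dots,n-1\}$. Its behavior on other inputs is unspecified. MPHFs index static hash tables and provide short identifiers in databases and bioinformatics \cite{survey}.

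For $u\ge n^3$, the space needed in the worst case is $n\log_2e+\log_2\log u\pm\Oh(\log n)$ bits \cite{Meh82,FK84}. We call space beyond $n\log_2 e$ \emph{overhead}. The upper bound comes from exhaustive search, and the basic question of the area is how much of it survives if construction and queries have to be fast.

Two lines of work give partial answers. Hagerup and Tholey \cite{HT01} achieve constant query time and expected linear construction time, with overhead $\Oh(n(\log\log n)^2/\log n)$. The other line speeds up the search for random seeds. It leads from RecSplit \cite{recsplit} through ShockHash \cite{shockhash} to Consensus \cite{consensus}, which reaches overhead $\Oh(\eps n)$ in expected time $\Oh(n/\eps)$, even for polynomially small $\eps$. However, a query descends a tree of depth $\Theta(\log(1/\eps))$, and the analysis assumes free access to fully random hash functions. Both lines are randomized. This leaves two questions. Is polynomially small $\eps$ compatible with constant query time and efficient construction? And does space-efficient perfect hashing need randomness at all?

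In this paper, we answer both with one construction (Theorem~\ref{thm:main}). It is deterministic, has overhead $\Oh(\eps n)$ for any $\eps\ge n^{-c}$, and has a query time that does not depend on $\eps$. To our knowledge, no efficient deterministic construction with overhead $o(n)$ and constant query time was available before. Table~\ref{tab} compares the guarantees. Our construction time depends on $\eps$ much more strongly than that of Consensus, and $c$ is small. The result is theoretical, and we report no experiments.

\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\toprule
Method & Overhead & Construction & Query & Randomness\\
\midrule
Hagerup--Tholey \cite{HT01} & $\Oh\big(n\frac{(\log\log n)^2}{\log n}\big)$ & $\Oh(n)$ exp. & $\Oh(1)$ & random bits\\
ShockHash \cite{shockhash} & $o(n)$ & $\Oh((e/2)^n n)$ exp. & $\Oh(1)$ & ideal hashing\\
Consensus \cite{consensus}, $\eps\ge n^{-3/7}$ & $\Oh(\eps n)$ & $\Oh(n/\eps)$ exp. & $\Oh(\log\frac1\eps)$ exp. & ideal hashing\\
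This paper, $\eps\ge n^{-c}$ & $\Oh(\eps n)$ & $n(\log n/\eps)^{\Oh(1)}$ & $\Oh(1)$ & none\\
\bottomrule
\end{tabular}
\caption{Guarantees for keys of $\Oh(\log n)$ bits. Entries not marked ``exp.'' (expected) are worst-case times.}
\label{tab}
\end{table}

The obstacle to constant query time is the following. Consensus gives each seed the number of bits that its success probability warrants, so the query must know this probability. It does if all subproblems have prescribed sizes, and the deep tree is there to produce such sizes. A shallow structure has to hash keys to small buckets whose sizes fluctuate. Recording these sizes wastes space for every bucket.

LockstepHash never records them. It advances many independent instances by one bucket at a time and encodes their seeds jointly, so that only the \emph{total} information content matters. Decoding such a code is slow. We therefore store every wire of the decoding circuit, and let each wire replace one bit that has to be stored anyway. Working in lockstep also removes the randomness. Tables shared by many instances are small enough to be stored, and can be tailored to the input by conditional expectations.

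Section~\ref{s:prelim} collects the tools we use, and Section~\ref{s:related} discusses further related work. Section~\ref{s:lockstep} describes LockstepHash, which distributes the keys to bins of exactly equal size, and Section~\ref{s:analysis} analyzes it. Section~\ref{s:rs} completes it to an MPHF and proves the main theorem. Section~\ref{s:variants} treats variants, and Section~\ref{s:conclusion} concludes.

\paragraph{Summary of Contributions.}
\begin{itemize}\itemsep0pt
\item An MPHF with $n^{1-\Omega(1)}$ bits of overhead and constant worst-case query time
\item A deterministic construction for it in time $n^{1+\delta}$, with no assumption on hash functions
\item A deterministic coding theorem for arbitrary product distributions that also controls an arbitrary additive penalty
\item A deterministic form of Consensus
\end{itemize}

\section{Preliminaries}\label{s:prelim}

We work on a word RAM with multiplication and division whose words hold a key. Logarithms are binary, $H$ denotes entropy, and $n$ is larger than a suitable constant.

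\paragraph{Deterministic Hashing.}
We use two known results, both deterministic.

\begin{fact}[Hagerup, Miltersen and Pagh \cite{HMP01}]\label{f:dict}
A dictionary for $s$ keys with values, all of $\Oh(\log s)$ bits, can be built in time $\Oh(s\log s)$. It occupies $\Oh(s\log s)$ bits and has constant lookup time.
\end{fact}

\begin{fact}[Ru\v{z}i\'c {\cite[Theorem 3.3]{Ruz08}}, see also {\cite[Section 4.2]{HKKL26}}]\label{f:reduce}
A function into $[n^7]$ that is injective on $S$ can be found in time $\Oh(n\log^2n\log u)$. It is described by $\Oh(\log u)$ bits and is evaluated in constant time.
\end{fact}

We pad dictionaries to at least $\sqrt n$ entries, so that Fact~\ref{f:dict} applies to keys and values of $\Oh(\log n)$ bits.

\paragraph{RecSplit and Consensus.}
RecSplit \cite{recsplit} searches for a seed whose hash function splits a key set into subsets of prescribed sizes, and then recurses. If a random function succeeds with probability $\alpha$, the seed is worth $\log(1/\alpha)$ bits. These amounts add up to the space lower bound. Storing each seed separately loses a constant number of bits per seed. Consensus \cite{consensus} avoids the loss by forming each seed from its own \emph{fragment} of a bit string together with preceding fragments.

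\paragraph{Polarization.}
For a distribution $p$ on $\{0,1\}$, let $Z(p)=2\sqrt{p(0)p(1)}$. This is $0$ for a constant bit and $1$ for a fair bit. We have $|p(0)-p(1)|=\sqrt{1-Z(p)^2}$ and $H(p)\le Z(p)$ \cite{Ari09}. Ar\i kan's transform \cite{Ari09} replaces two independent bits $Y,Y'$ by $Y^-=Y\oplus Y'$ and $Y^+=Y'$. If $Y$ and $Y'$ have parameters $Z$ and $Z'$, a direct calculation gives
\begin{equation}\label{eq:arikan}
Z(Y^-)=\sqrt{Z^2+Z'^2-Z^2Z'^2},\qquad \E\,Z(Y^+\mid Y^-)=ZZ'.
\end{equation}
Here $Z(Y^+\mid Y^-)$ is the parameter of the conditional law, and the expectation is over $Y^-$. Adding constants to $Y$ and $Y'$ changes neither identity.

\section{More Related Work}\label{s:related}

\paragraph{Hash-and-Displace.}
These methods \cite{BBD09} place small buckets of keys one after another and store a seed for each. They have very fast queries and remain the subject of active engineering \cite{Vig26}. Our rounds follow this pattern, with bins in place of single cells and a different encoding of the seeds. Sharing random tables among small subproblems is the split-and-share trick \cite{DR09}.

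\paragraph{Polar Codes.}
Korada and Urbanke \cite{KU10} use polar codes with randomized rounding for lossy compression. Sriramu et al.\ \cite{SBPW24} use them to transmit samples of a distribution that only the sender knows, which is close to our task. Potential functions like the one in Lemma~\ref{lem:polar} come from the analysis of the speed of polarization \cite{HAU14,GX15}, and Mahdavifar \cite{Mah} treats non-identical channels. We need a statement for a single arbitrary input with no random choices, and prove it from scratch.

\paragraph{Augmented Data Structures.}
Hu et al.\ \cite{HLYZZ25} speed up a retrieval data structure by storing it together with an unrelated array, whose entries break long sums into short ones. They obtain randomized constant-time dictionaries with very small redundancy. Our host bits apply their idea to the circuit of a polar code.

\section{LockstepHash}\label{s:lockstep}

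By Fact~\ref{f:reduce}, we may assume $S\subseteq[n^7]$. Given $\eps\in[n^{-c},1]$, let $m$ be the smallest power of $16$ with $m\ge(\log n/\eps)^4$. Let $d$ be the power of two in $[\sqrt{\log m},2\sqrt{\log m})$, and put
\[
k=d^{20}=\Theta(\log^{10}m),\qquad B=m/k,\qquad N=m^C .
\]
The integer constant $C\ge40$ is fixed in Section~\ref{s:analysis}. We set $c=1/(10(C+2))$, so that $Nm^2\le\sqrt n$.

\paragraph{Parts and Batches.}
We divide most keys into \emph{parts} of exactly $m$ keys. A \emph{batch} consists of $N$ parts. The remaining keys go to the \emph{stash}, a dictionary that stores their output values explicitly. Later steps may declare a part \emph{failed}, which moves its keys to the stash too. Other parts are \emph{active}.

\begin{lemma}\label{lem:parts}
In time $\Oh(n\log^2n)+n\cdot\poly(m)$, we can divide all but $\Oh(n/m^{1/4}+\sqrt n)$ keys into complete batches. A structure of $\Oh(\eps n)$ bits gives, in constant time, the part of each such key $x$ and a \emph{name} $v(x)\in[m^3]$. Names are distinct within each part.
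\end{lemma}
\begin{proof}
Following Alon and Naor \cite{AN96}, we build a $\mathrm{GF}(2)$-linear hash function in which each output bit separates at least half of the pairs that still collide. Choose the coefficients of this bit in order. A pair is decided by the coefficient at the last position where its keys differ. One of the two values separates at least half of the pairs decided there, and radix sort finds it in time $\Oh(n)$. Stop when the range has between $n/m^{1/4}$ and $2n/m^{1/4}$ cells. Then at most $nm^{1/4}/2$ pairs collide, so at most $n/m^{1/4}$ keys lie in cells with more than $\sqrt m$ keys. Stash these keys.

Group the other cells greedily, closing a part once it has at least $m$ keys. Stash the surplus of at most $\sqrt m$ keys per part, and the at most $\sqrt n$ keys outside complete batches. An array maps cells to parts. By linearity, the hash function is evaluated with $\Oh(1)$ lookups in tables of $\Oh(\sqrt n)$ entries.

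The product of the differences of the keys of a part has at most $7m^2\log n=\Oh(m^{9/4})$ prime factors. Hence some prime below $m^3$ divides none of them. We store it and use residues as names. The total space is $\Oh((n/m^{1/4}+\sqrt n)\log n)=\Oh(\eps n)$.
\end{proof}

\paragraph{Rounds.}
LockstepHash distributes each part to $B$ \emph{bins} of exactly $k$ keys. Let
\[
D=\lceil\sqrt{2k\log m}\,\rceil,\qquad T=3BD\log m\le m,\qquad b=24\log m,\qquad P=2^b=m^{24}.
\]
The parts of a batch share a table $\rho:[m^3]\to\{1,\dots,T+1\}$. The keys $x$ of a part with $\rho(v(x))=t$ form its \emph{bucket} for round $t\le T$. For each round, the batch also has a list of $P$ functions $\omega_0,\dots,\omega_{P-1}:[m^3]\to[B]$. Each part chooses a \emph{seed} $y\in[P]$, which sends every key $x$ of its bucket to bin $\omega_y(v(x))$.

Storing $b$ bits per seed would be wasteful, since most buckets have many good seeds. We use this freedom to compress the $N$ seeds of a round. For each of the $b$ bit positions, the $N$ seed bits are the output of a network.

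\paragraph{Networks.}
A \emph{network} has a width $W$ that is a power of two, a height $h\le\log W$, an output $y\in\{0,1\}^W$ and a cost. A network of height $0$ is a \emph{leaf} of one of two kinds. An \emph{explicit} leaf lists $y$ and has cost $W$. A \emph{constant} leaf consists of a default bit and the set of \emph{exceptions} where $y$ differs from it. It costs $m$ per exception.

A network of height $h\ge1$ consists of a \emph{shift} $s\in\{1,\dots,W-1\}$, \emph{host bits} $a\in\{0,1\}^W$, and two networks of width $W/2$ and height $h-1$ with outputs $y^-$ and $y^+$. Its cost is the sum of their costs. The shift groups the indices into pairs $(i,i')$ with $i'=i\oplus s$, where $i$ has a zero at the position of the leading one of $s$. Deleting this position from $i$ gives the number $j\in[W/2]$ of the pair. The output is
\begin{equation}\label{eq:gate}
y_i=y^-_j\oplus y^+_j\oplus a_i,\qquad y_{i'}=y^+_j\oplus a_{i'} .
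\end{equation}

The host bits of all $2^h-1$ inner nodes, $hW$ bits in total, are prescribed from outside. In their place we store the outputs of the inner nodes, which takes the same space. The output of the network can then be read directly. By \eqref{eq:gate}, each host bit is the sum of at most three output bits, so the host bits remain accessible as well. We always use width $N$ and height $\frac12\log N$.

\section{Analysis}\label{s:analysis}

We first develop deterministic substitutes for random tables and for random sampling. We then show that the networks of all rounds together cost little more than the information needed to fill the bins.

\subsection{Choosing Shared Tables}

Consider a product probability space with $\poly(m)$ coordinates, each taking $\poly(m)$ values. A function on it with values in $[0,1]$ is \emph{tractable} if its conditional expectation, given any prefix of the coordinates, is a rational number computable in time $\poly(m)$.

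\begin{lemma}\label{lem:sample}
Let $f_1,\dots,f_I$ be tractable, with $I\le\poly(m)$. In time $\poly(m)$ we can find
\begin{enumerate}
\item[(a)] for given rationals $c_i$ of length $\poly(m)$, a point $\omega$ with $\sum_ic_if_i(\omega)\le\sum_ic_i\E f_i$;
\item[(b)] for given $Q\le\poly(m)$, points $\omega_0,\dots,\omega_{Q-1}$ such that, for every $\Delta>0$, at most $IQ/\Delta^2$ indices $i$ satisfy $|\sum_yf_i(\omega_y)-Q\,\E f_i|>\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the method of conditional expectations \cite{Rag88}: fix the coordinates one by one without increasing the expectation. For (b), let $c_i$ be the sum of $f_i(\omega_y)-\E f_i$ over the points chosen so far, and choose the next point by (a). Then $\sum_ic_i^2$ grows by at most $I$, because the cross term is not positive. In the end $\sum_i c_i^2\le IQ$.
\end{proof}

\subsection{Choosing Networks}

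Let $\varphi(z)=\sqrt{z(1-z)}$. This function is concave and satisfies $|\varphi(z)-\varphi(z')|\le\sqrt{|z-z'|}$.

Take independent bits $Y_0,\dots,Y_{W-1}$ and let $z$ be the average of $Z(Y_i)$. Given a shift $s$, define $Y_j^-$ and $Y_j^+$ by solving \eqref{eq:gate}. Let $z^-(s)$ and $z^+(s)$ be the averages over $j$ of $Z(Y_j^-)$ and $\E\,Z(Y_j^+\mid Y_j^-)$.

\begin{lemma}\label{lem:polar}
There is a rational constant $\lambda<1$ such that some shift $s$ always satisfies
\[
\varphi(z^-(s))+\varphi(z^+(s))\le2\lambda\varphi(z)+2/\sqrt W .
\]
\end{lemma}
\begin{proof}
Let $\zeta^-$ and $\zeta^+$ be the expectations of the right-hand sides in \eqref{eq:arikan} when $Z,Z'$ are drawn independently from the list $Z(Y_0),\dots,Z(Y_{W-1})$. Every pair of distinct indices occurs for exactly one shift. For a uniformly random shift, the expectation of $z^\pm(s)$ is therefore within $1/W$ of $\zeta^\pm$. By concavity, it suffices to prove $\varphi(\zeta^-)+\varphi(\zeta^+)\le2\lambda\varphi(z)$.

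We have $\zeta^+=z^2$, so $\varphi(\zeta^+)^2=\varphi(z)^2\,z(1+z)$. The expression for $Z(Y^-)$ is at most $Z+Z'-ZZ'$ and is convex in each argument. Hence $z\sqrt{2-z^2}\le\zeta^-\le z(2-z)$, and
\[
1-\zeta^-\le\frac{(1-z^2)^2}{1+z\sqrt{2-z^2}}\le(1-z)^2(1+z).
\]
This gives $\varphi(\zeta^-)^2\le\varphi(z)^2\,(2-z)(1-z^2)$. It remains to bound
\[
\tfrac12\Big(\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\Big).
\]
By Cauchy--Schwarz this is at most $\sqrt{1-z^2(1-z)/2}$, which is below $1$ for $0<z<1$. At both endpoints it equals $1/\sqrt2$. By continuity, its maximum on $[0,1]$ is below $1$.
\end{proof}

Let $\kappa=\min\{\frac14,\frac12\log\frac1\lambda\}$, and fix $C\ge\max\{40,4/\kappa\}$. For a distribution $p$ on $\{0,1\}^\ell$ and a real \emph{penalty} function $g$ on the same set, define
\[
\val(p,g)=\ell-H(p)+\E_p\,g .
\]
The next theorem says that a network can act like a sample from given distributions, as far as one additive penalty is concerned, at a cost of $1-H(p)$ per bit.

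\begin{theorem}\label{thm:network}
Let $p_i$ be distributions and $g_i$ penalties on $\{0,1\}$, for $i\in[N]$, given by rationals of length $\poly(m)$. For any host bits, we can find in time $\poly(m)$ a network of width $N$ and height $\frac12\log N$ whose output $y$ satisfies
\[
\cost+\sum_ig_i(y_i)\le\sum_i\val(p_i,g_i)+\Oh(mN^{1-\kappa}).
\]
\end{theorem}

The idea is to construct $y^-$ first, with a penalty that anticipates everything that $y^+$ will cost. Our bound on that cost is a concave function of an average. Replacing it by a tangent makes it additive, so that it can serve as a penalty.

\begin{proof}
We show by induction that for width $W$ and height $h$ we can achieve
\begin{equation}\label{eq:ind}
\cost+\sum_ig_i(y_i)\le\sum_i\val(p_i,g_i)+m\lambda^hW\varphi(z)+\eta(h,W),
\end{equation}
where $z$ is the average of $Z(p_i)$, and
\[
\eta(0,W)=0,\qquad \eta(h,W)=2\eta(h-1,W/2)+\Oh(m\sqrt W).
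\]
For $W=N$ and $h=\frac12\log N$ we get $\lambda^h\le N^{-\kappa}$ and $\eta=\Oh(mN^{3/4})$, which proves the theorem.

\emph{Leaves.} We pick the leaf that minimizes the left side of \eqref{eq:ind}. There are three options, explicit or constant with either default, and in each the positions are optimized separately.

If $z\le\frac12$, consider the explicit leaf that minimizes each $g_i$. It exceeds $\sum_i\val(p_i,g_i)$ by at most $\sum_iH(p_i)\le Wz\le W\varphi(z)$.

If $z>\frac12$, consider a constant leaf with a uniformly random default. Let $\theta_i=|p_i(0)-p_i(1)|$. If the default is the less likely value under $p_i$, make $i$ an exception with probability $\theta_i$. Then $y_i$ has law $p_i$, and the expected cost is $\frac m2\sum_i\theta_i$. Since $\theta_i\le\sqrt{2(1-Z(p_i))}$, concavity bounds this by $mW\sqrt{(1-z)/2}\le mW\varphi(z)$. As $1-H(p_i)\ge0$, some outcome satisfies \eqref{eq:ind}.

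\emph{Inner nodes.} Let the $Y_i$ be independent with laws $p_i$, and put $A=m\lambda^{h-1}$. Try all shifts and take one that satisfies Lemma~\ref{lem:polar} up to an additional $1/W$. Write $z^\pm$ for $z^\pm(s)$.

For $\xi>0$, the affine function $\bar\varphi(x)=\frac12(\xi x+(1-x)/\xi)$ is at least $\varphi(x)$ on $[0,1]$, with equality if $\xi^2=(1-x)/x$. We can therefore choose a rational $\xi\in[1/W,W]$ with $\bar\varphi(z^+)\le\varphi(z^+)+\Oh(1/W)$.

Consider pair $j=(i,i')$ and a bit $\beta$. Let $p_j^-$ be the law of $Y_j^-$. Let $p_j^\beta$ be the law of $Y_j^+$ given $Y_j^-=\beta$, taken to be uniform if this event has probability zero. Let $g_j^\beta(\beta')$ be the value of $g_i(y_i)+g_{i'}(y_{i'})$ when $(y_j^-,y_j^+)=(\beta,\beta')$. Define
\[
g_j^-(\beta)=\val(p_j^\beta,g_j^\beta)+A\,\bar\varphi(Z(p_j^\beta)),
\]
rounded up by at most $1/W$ to a rational.

First construct $y^-$ recursively from $(p_j^-,g_j^-)$. Then construct $y^+$ from $(p_j^\beta,g_j^\beta)$ with $\beta=y_j^-$. Write $\eta'=\eta(h-1,W/2)$. The induction hypothesis gives
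\begin{align*}
\cost^++\sum_ig_i(y_i)&\le\sum_jg_j^-(y_j^-)+\eta',\\
\cost^-+\sum_jg_j^-(y_j^-)&\le\sum_j\val(p_j^-,g_j^-)+A\tfrac W2\varphi(z^-)+\eta',
\end{align*}
where the first line uses that $\bar\varphi$ is affine and at least $\varphi$. The chain rule $H(Y_j^-)+H(Y_j^+\mid Y_j^-)=H(p_i)+H(p_{i'})$ yields
\[
\sum_j\val(p_j^-,g_j^-)\le\sum_i\val(p_i,g_i)+A\tfrac W2\bar\varphi(z^+)+1 .
\]
We add the three inequalities. By the choice of $s$ and $\xi$,
\[
A\tfrac W2\big(\varphi(z^-)+\bar\varphi(z^+)\big)\le m\lambda^hW\varphi(z)+\Oh(m\sqrt W),
\]
and \eqref{eq:ind} follows.

\emph{Running time.} We keep each distribution as a pair of integer weights. The lengths of weights and penalties grow by at most a constant factor per level, so they stay polynomial in $m$. Roots and logarithms are only needed to polynomially many bits.
\end{proof}

\begin{corollary}\label{cor:seeds}
Let $p_i$ be distributions and $g_i$ penalties on $\{0,1\}^b$, for $i\in[N]$, given as above. For any host bits, we can find in time $\poly(m)$ seeds $y_i$, represented by $b$ networks, with total cost
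\[
\cost+\sum_ig_i(y_i)\le\sum_i\val(p_i,g_i)+\Oh(N/m^2).
\]
\end{corollary}
\begin{proof}
For a prefix $\sigma$, let $V_i(\sigma)$ be the value of $\val$ for the law of the remaining bits given $\sigma$, with penalty $g_i$. Use the uniform law if $\sigma$ has probability zero. Then $V_i$ equals $\val(p_i,g_i)$ at the empty prefix and $g_i$ at complete seeds. By the chain rule, $V_i(\sigma)$ is the value of $\val$ for the law of the next bit with penalty $\beta\mapsto V_i(\sigma\beta)$.

Apply Theorem~\ref{thm:network} to one bit position after another, with these penalties rounded to within $1/N$. The inequalities telescope. The total error is $\Oh(bmN^{1-\kappa})=\Oh(N/m^2)$ because $N^\kappa\ge m^4$.
\end{proof}

\subsection{Filling the Bins}

The \emph{state} of a part is the vector $r=(r_j)_{j\in[B]}$ of remaining bin capacities. Its sum $R$ is the number of keys not yet placed. A state is \emph{legal} if all $r_j\ge0$. It is \emph{balanced} if, in addition, all $r_j\le R/B+D$. A part fails as soon as its state is not balanced. The probability that random placements of the remaining keys fill all bins exactly is
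\[
\pi(r)=\frac{R!}{B^R\prod_jr_j!}
\]
for legal $r$, and $\pi(r)=0$ otherwise. Let $\pi_0$ be its value at the initial state $(k,\dots,k)$.

A \emph{random completion} of a legal state $r$ is a uniformly random sequence containing each $j$ exactly $r_j$ times. Let $\Psi(r)$ be the expected number of pairs $(R',j)$ with $1\le R'\le R$ such that its last $R'$ entries contain $j$ more than $R'/B+D$ times. Put $\Psi(r)=0$ for illegal $r$. Clearly $\Psi\le m^2$, and $\Psi(r)\ge1$ if $r$ is legal but not balanced.

In the initial state, the copies of $j$ occupy a uniformly random set of $k$ positions. Hoeffding's inequality for sampling without replacement \cite{Hoe63} bounds the probability for each pair by $\exp(-2D^2/k)\le m^{-4}$. Thus $\Psi\le m^{-2}$ initially.

Now fix a balanced state $r$ and a bucket of $K$ keys. For $\omega:[m^3]\to[B]$, let $r^\omega$ be the state after placing the bucket by $\omega$, and let $L(\omega)=\pi(r^\omega)/\pi(r)$. Write $(R)_K=R(R-1)\cdots(R-K+1)$ and
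\[
\Lambda(R,K)=(R+BD)^K/(R)_K .
\]

\begin{lemma}\label{lem:ratio}
We have $L\le\Lambda(R,K)$. For uniformly random $\omega$, we have $\E L=1$ and $\E[L(\omega)\Psi(r^\omega)]\le\Psi(r)$. If $\Lambda(R,K)\le m^3$, then $L/m^3$ and $L(\omega)\Psi(r^\omega)/m^5$ are tractable.
\end{lemma}
\begin{proof}
If $\omega$ sends $K_j$ keys to bin $j$, then
\[
L(\omega)=B^K\prod_j(r_j)_{K_j}\big/(R)_K .
\]
This is at most $\Lambda(R,K)$ since $Br_j\le R+BD$. The formula also shows that $L$ is the density, relative to uniform placements, of the first $K$ entries of a random completion of $r$. Given these entries, the rest is a random completion of $r^\omega$. So $\E L=1$, and $\E[L\Psi]$ counts those pairs in the definition of $\Psi(r)$ that have $R'\le R-K$.

If some keys of the bucket are already placed and lead to state $r'$, the same argument applies to $r'$. The conditional expectations are $\pi(r')/\pi(r)$ and this number times a sum of hypergeometric tail probabilities.
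\end{proof}

For a part, let $R_t$ and $K_t$ be the numbers of keys with $\rho(v(x))\ge t$ and $\rho(v(x))=t$. Call the part \emph{regular} if $R_{T+1}=0$ and $\Lambda(R_t,K_t)\le m^3$ for all $t\le T$.

\begin{lemma}\label{lem:rho}
In time $\poly(m)$ we can find $\rho$ such that all but $\Oh(N/m^2)$ parts of the batch are regular.
\end{lemma}
\begin{proof}
Let $\mu=1/(BD)$. Let the entries of $\rho$ be independent geometric variables with success probability $\mu$, capped at $T+1$. Then $\Pr[R_{T+1}>0]\le m(1-\mu)^T\le m^{-2}$. Given $R_t=R$, the variable $K_t$ is binomial with parameters $R$ and $\mu$. Hence
\[
\E\,\Lambda(R,K_t)=\sum_{K\le R}\frac{(\mu R+1)^K(1-\mu)^{R-K}}{K!}
\le\exp\Big(-\mu R+\frac{\mu R+1}{1-\mu}\Big)
=\exp\Big(\frac{\mu^2R+1}{1-\mu}\Big)\le e^4,
\]
using $\mu\le\frac12$ and $\mu^2m\le1$. By Markov's inequality and $T\le m$, a part violates $\Oh(m^{-2})$ of its $T+1$ conditions in expectation. Each condition concerns only a pair $(R_t,K_t)$. Given some entries of $\rho$, this pair has a shifted trinomial law, so the indicator of a violation is tractable. Apply Lemma~\ref{lem:sample}(a).
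\end{proof}

\begin{theorem}\label{thm:bins}
For any batch and any host bits, we can find in time $\poly(m)$ the shared tables and $Tb$ networks of total cost at most $N\log(1/\pi_0)+\Oh(N)$, such that all but $\Oh(N/m)$ parts have exactly $k$ keys in every bin.
\end{theorem}
\begin{proof}
Choose $\rho$ by Lemma~\ref{lem:rho} and let the irregular parts fail. Give an active part the potential
\[
F(r)=\log(1/\pi(r))+m^2\Psi(r)\ge0,
\]
and give a failed part the potential $m^2$. The initial total is at most $N\log(1/\pi_0)+\Oh(N)$. We show that in each round, the cost of the networks plus the change in total potential is at most $\Oh(N/m^2)$.

\emph{Choosing the functions.} Apply Lemma~\ref{lem:sample}(b) with $Q=P$ and $\Delta=P/m^{10}$ to the two tractable functions of every active part from Lemma~\ref{lem:ratio}. At most $2Nm^{20}/P=2N/m^4$ parts have a deviation above $\Delta$. Let them fail, which raises the potential by at most $2N/m^2$. Every other active part satisfies
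\begin{equation}\label{eq:avg}
\bar L:=\frac1P\sum_yL(\omega_y)\in[1-m^{-7},1+m^{-7}],\qquad
\frac1P\sum_yL(\omega_y)\Psi(r^{\omega_y})\le\Psi(r)+m^{-5}.
\end{equation}

\emph{Choosing the seeds.} Let $g(y)$ be the potential that a part will have after using seed $y$. For a failed part, take $p$ uniform, so that $\val(p,g)=m^2$. For an active part, take $p(y)=L(\omega_y)/(P\bar L)$. If $p(y)>0$, then $r^{\omega_y}$ is legal and $g(y)\le F(r^{\omega_y})$. This also holds if the new state is unbalanced, because then $\Psi\ge1$. Since $b-H(p)=\E_p\log(L/\bar L)$, we obtain
\begin{align*}
\val(p,g)&\le\E_p\Big[\log\frac{\pi(r^{\omega_y})}{\pi(r)\bar L}+\log\frac1{\pi(r^{\omega_y})}+m^2\Psi(r^{\omega_y})\Big]\\
&\le\log\frac1{\pi(r)}-\log\bar L+\frac{m^2(\Psi(r)+m^{-5})}{\bar L}\\
&\le F(r)+\Oh(m^{-3}),
\end{align*}
by \eqref{eq:avg} and $\Psi\le m^2$. Corollary~\ref{cor:seeds}, with penalties rounded to within $1/N$, gives the claim for the round.

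\emph{Summing up.} After $T\le m$ rounds, every active part has placed all its keys and has a legal state. This state is $0$, so all its bins hold $k$ keys and its potential is $0$. Therefore
\[
\text{total cost}+m^2\cdot\#\{\text{failed parts}\}\le N\log(1/\pi_0)+\Oh(N).
\]
This gives both statements, because $\pi_0\ge m!/m^m\ge e^{-m}$.
\end{proof}

\section{LockstepHash-RS = LockstepHash + Recursive Splitting}\label{s:rs}

It remains to separate the keys within each bin. All sizes are now known exactly, so RecSplit and Consensus apply. The bins are small enough for a tree of constant depth, and the resulting fragments will supply the host bits.

\paragraph{Splitting.}
There are $20$ levels, numbered $j=0,\dots,19$. On level $j$, a part has $m/k_j$ \emph{nodes} of $k_j=k/d^j$ keys each. The nodes on level $0$ are the bins. Each node must be split evenly into $d$ children. A random function $[m^3]\to[d]$ does this with probability
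\[
\alpha_j=\frac{k_j!}{(k_{j+1}!)^d\,d^{k_j}} .
\]
We have $\alpha_j\le\frac12$, since half of the keys must go to the first $d/2$ children. The even split is the likeliest of at most $(k+1)^d$ count vectors, so $\log(1/\alpha_j)=o(\log m)$.

Fix a level. Let $q$ be the least power of two such that $\alpha:=\alpha_j^q\le m^{-8}$. Then $\alpha>m^{-16}$ and $q=\Oh(\log m)$. We handle $q$ consecutive nodes in one \emph{step}, so each part has $M=m/(k_jq)\le m$ steps. Let $\gamma=\lceil m\log(1/\alpha)\rceil/m$, and put
\[
\ell_0=\lceil\tfrac34\log(1/\alpha)\rceil,\qquad \ell_t=\lceil t\gamma\rceil-\lceil(t-1)\gamma\rceil\quad(1\le t\le M).
\]
A part stores fragments $\sigma_0,\dots,\sigma_M$ of these lengths. Their total length is $(m/k_j)\log(1/\alpha_j)+\Oh(\log m)$. For step $t$, the batch shares a table that holds a function $[m^3]\to[d]$ for every possible pair $(\sigma_{t-1},\sigma_t)$. A part uses the function indexed by its own two fragments for the nodes of that step.

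\begin{lemma}\label{lem:chain}
In time $\poly(m)$ we can choose the tables and fragments of a level such that, in all but $\Oh(N/m)$ of the active parts of the batch, every node is split evenly.
\end{lemma}
\begin{proof}
For a given part, call all values of $\sigma_0$ \emph{live}. Call a value of $\sigma_t$ live if, together with some live value of $\sigma_{t-1}$, it splits all nodes of step $t$ evenly. If some value of $\sigma_M$ is live, we obtain the fragments by tracing back. Let
\[
n_t=2^{\ell_0+\dots+\ell_t}\,\alpha^t\,(1-1/m)^t .
\]
Since $0\le\lceil t\gamma\rceil-t\log(1/\alpha)\le2$, we have $\frac14\alpha^{-3/4}\le n_t\le8\alpha^{-3/4}$. We maintain that every active part has at least $n_t$ live values after step $t$. This holds for $t=0$.

In step $t$, let $\omega$ be a table column, consisting of one uniformly random function for each value of $\sigma_{t-1}$. Let $f_i(\omega)$ indicate that this column would be live for part $i$. Names are distinct within the part, so each function succeeds independently with probability $\alpha$. Given some of its entries, its success probability is a product of multinomial probabilities. Hence $f_i$ is tractable. Moreover,
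\[
\E f_i\ge1-e^{-\alpha n_{t-1}}\ge\alpha n_{t-1}(1-\alpha n_{t-1})\ge\alpha n_{t-1}(1-8/m^2).
\]
There are $Q=2^{\ell_t}\le4/\alpha$ columns, and
\[
Q\,\E f_i\ge n_t\,\frac{1-8/m^2}{1-1/m}\ge n_t\Big(1+\frac1{2m}\Big).
\]
Choose the columns by Lemma~\ref{lem:sample}(b), and take $\Delta=\alpha^{-3/4}/(8m)\le n_t/(2m)$. At most $NQ/\Delta^2\le256Nm^2\sqrt\alpha\le256N/m^2$ parts get fewer than $n_t$ live values, and we let them fail. Summing over $M\le m$ steps gives the claim.
\end{proof}

We apply the lemma to the levels in order. Failed parts receive all-zero fragments, so all parts have the same layout.

\paragraph{Supplying the Host Bits.}
The networks of a batch have $NG$ host bits, where
\[
G=Tb\cdot\tfrac12\log N=\Oh\big(m\log^{3.5}m/\sqrt k\big)=\Oh(m/\log^{1.5}m).
\]
On the last level, $\alpha_{19}=d!/d^d\le2^{-d/2}$. Thus $M\log(1/\alpha)\ge m/2$, and $M\ge m/(32\log m)\ge G$.

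We process the batches one after another. Once a batch is finished, we remove the first bit of the last-level fragments $\sigma_1,\dots,\sigma_G$ of each of its parts. These $NG$ bits become the host bits of the next batch. The index of the fragment determines the round, the seed bit and the depth in the network. The index of the part determines one of the $N$ positions at that depth. The first batch uses zeros as host bits, and the last batch keeps its fragments whole.

\paragraph{Layout.}
For each batch we store the shared tables, the fragments, and the outputs of all inner network nodes. The outputs of the roots are arranged so that the $b$ bits of a seed are contiguous. Explicit leaves are concatenated. Each network node has a record of $\Oh(\log n)$ bits. For an inner node it holds the shift and the position of its leading one. For a leaf it holds the kind, and either the default bit or a pointer. All exceptions are kept in one global dictionary.

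The part with global number $i$ owns the output values $im,\dots,im+m-1$. If it failed, the stash assigns these values to its keys. Keys outside all parts receive the largest output values.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds. Given $n$ keys from $[u]$ and $\eps\in[n^{-c},1]$, a deterministic algorithm constructs an MPHF of
\[
n\log_2e+\Oh(\eps n+\log u)
\]
bits in time $n(\log n/\eps)^{\Oh(1)}+\Oh(n\log^2n\log u)$. A query takes $\Oh(1)$ time in the worst case. All hidden constants are absolute.
\end{theorem}
\begin{proof}
We consider the three bounds in turn.

\emph{Queries.} After applying the function of Fact~\ref{f:reduce}, we look up the key in the stash. If it is absent, we compute its part and its name $v$. We read its round $\rho(v)$ and the seed $y$ of its part for that round, and obtain its bin $\omega_y(v)$.

On each of the $20$ levels, the current node number $\nu$ determines the step $t=\lfloor\nu/q\rfloor+1$. We read $\sigma_{t-1}$ and $\sigma_t$, look up the child $\nu'\in[d]$, and continue with node $d\nu+\nu'$. For an active part, the final node numbers form a bijection to $[m]$. We add the offset of the part.

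Seeds and fragments have $\Oh(\log m)$ bits. Fragment $t\ge1$ starts at offset $\ell_0+\lceil(t-1)\gamma\rceil$, less the $\min\{t-1,G\}$ bits removed before it, where applicable. A fragment misses at most one bit. We recover it by \eqref{eq:gate} from at most three outputs of network nodes in the next batch. Each of these is either stored directly or is a default bit corrected by one dictionary lookup. No recursion occurs, so the time is constant.

\emph{Space.} By Theorem~\ref{thm:bins}, explicit leaves take at most $\log(1/\pi_0)+\Oh(1)$ bits per part on average. Before the removal of host bits, the fragments of a part take
\[
\sum_j\frac m{k_j}\log\frac1{\alpha_j}+\Oh(\log m)=B\log\frac{k^k}{k!}+\Oh(\log m)
\]
bits, as the factorials telescope. Since $\pi_0=m!/(B^mk!^B)$,
\[
\log\frac1{\pi_0}+B\log\frac{k^k}{k!}=\log\frac{m^m}{m!}\le m\log_2e .
\]
The at most $n/m$ parts thus contribute $n\log_2e+\Oh((n/m)\log m)$ bits. The outputs of inner nodes take exactly the space of the removed bits, except for $NG\le\sqrt n$ bits in the first batch.

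Per batch, the shared tables for the rounds have $\Oh(TPm^3\log m)=\Oh(m^{29})$ bits. Those for splitting have $\Oh(m\cdot m^{32}\cdot m^3\log m)=\Oh(m^{37})$ bits. The node records have $\Oh(Tb\sqrt N\log n)$ bits. All three are $\Oh(N)$, which gives $\Oh(n/m)$ bits overall.

The networks of a batch have total cost $\Oh(Nm)$ and hence $\Oh(N)$ exceptions. So there are $\Oh(n/m)$ exceptions in total. By Lemma~\ref{lem:parts}, Theorem~\ref{thm:bins} and Lemma~\ref{lem:chain}, the stash holds $\Oh(n/m^{1/4}+\sqrt n)$ keys. By Fact~\ref{f:dict}, both dictionaries together take $\Oh((n/m^{1/4}+\sqrt n)\log n)=\Oh(\eps n)$ bits. The same bound covers the partition and a pointer to each batch. Fact~\ref{f:reduce} adds $\Oh(\log u)$ bits.

\emph{Construction.} Each batch takes time $\poly(m)$, and $m=\Oh((\log n/\eps)^4)$. The remaining work is covered by Facts~\ref{f:dict} and~\ref{f:reduce} and Lemma~\ref{lem:parts}.
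\end{proof}

\section{Refinements, Variants and Future Directions}\label{s:variants}

\paragraph{Choosing the Overhead.}
Taking $\eps$ to be a small negative power of $n$ or a negative power of $\log n$ gives the two ends of the tradeoff.

\begin{corollary}
Let $u\le\poly(n)$. An MPHF with constant worst-case query time can be constructed deterministically
\begin{enumerate}
\item[(a)] with $n\log_2e+n^{1-\Omega(\delta)}$ bits in time $\Oh(n^{1+\delta})$, for any constant $0<\delta\le1$;
\item[(b)] with $n\log_2e+\Oh(n/\log^tn)$ bits in time $n\log^{\Oh(t)}n$, for any constant $t\ge1$.
\end{enumerate}
\end{corollary}

\paragraph{Long Keys.}
The term $\log u$ in Theorem~\ref{thm:main} amounts to a constant number of words. With more construction time, it can be lowered to the order of the lower bound.

\begin{corollary}
An MPHF with $n\log_2e+\Oh(n^{1-c}+\log\log u)$ bits and constant worst-case query time can be constructed deterministically in time $\poly(n,\log u)$.
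\end{corollary}
\begin{proof}
As in \cite{FKS84}, one of the first $n^2\lceil\log u\rceil+1$ primes divides no difference of two keys. It has $\Oh(\log n+\log\log u)$ bits, and we find it by trial. Apply Theorem~\ref{thm:main} to the residues.
\end{proof}

\paragraph{Other Data Structures.}
Theorem~\ref{thm:network} does not refer to perfect hashing. It applies whenever many independent seeds have an information content that the constructor knows and the query does not, provided enough other data is available as host bits. Compressed static functions, to which Consensus has recently been adapted \cite{RZ26}, are a natural candidate. We have not worked out this application.

\section{Conclusion and Future Work}\label{s:conclusion}

The searches for lucky seeds behind RecSplit, ShockHash and Consensus can be replaced by a deterministic procedure. Its output comes within $n^{1-\Omega(1)}$ bits of the space lower bound and is evaluated in constant time. Both properties come from treating many small instances together: they share their tables, and the fluctuations in their information content average out in a joint encoding.

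We have not optimized the exponents, and they are far too large for practical use. Two questions remain beyond our method. The first is whether the overhead can be made polylogarithmic with near-linear construction time. The second is whether deterministic construction is possible in linear time. To our knowledge, this is open even for perfect hash functions that may use $\Oh(n)$ words.

\end{document}
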